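\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Large Simple Factors of Jacobians]{Large Simple Factors of Jacobians over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\em Abstract: } We show that the Jacobian of any curve of genus $g$ over $\F_q$ has a simple factor of dimension at least $2\log\log g/\log(4q)-7$. This improves the bound $\sqrt{\log\log g/\log q}$ of Elkies, Howe and Ritzenthaler. We also show that, up to an absolute constant factor, no better bound follows from the Riemann hypothesis and the positivity of the numbers of places.

\section{Introduction}

How completely can the Jacobian of a curve of large genus decompose? Over the complex numbers this question goes back to Ekedahl and Serre \cite{ES}. Over a fixed finite field $\F_q$, it follows from work of Tsfasman and Vl\u{a}du\c{t} \cite{TV} and of Serre \cite{Serre} that the dimension of the largest $\F_q$-simple isogeny factor tends to infinity with the genus $g$. The problem is then to find the rate. The best bound we know of is due to Elkies, Howe and Ritzenthaler \cite{EHR}, who produce a factor of dimension greater than $\sqrt{\log\log g/\log q}$.

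These arguments use only one property that distinguishes Jacobians from other abelian varieties, namely that a curve cannot have a negative number of places of any degree. In this paper we find the order of growth that this property forces.

Let $A$ be an abelian variety of dimension $g$ over $\F_q$, and write $D(A)$ for the largest dimension of an $\F_q$-simple isogeny factor of $A$. Let $t_m$ be the trace of the $m$-th power of Frobenius, and set
$$N_m=q^m+1-t_m, \qquad B_m=\frac1m\sum_{r|m}\mu(m/r)N_r .$$
We call $A$ {\bf admissible} if
\begin{equation}\label{admissible}
B_m\geq 0 \quad\text{for all } m\geq 1 .
\end{equation}
The Jacobian of a smooth, projective, geometrically connected curve is admissible, since $B_m$ is then the number of places of degree $m$.

\begin{Theorem}\label{main}
Let $A$ be an admissible abelian variety of dimension $g\geq 2$ over $\F_q$; for instance, a Jacobian. Then
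$$D(A)\geq \frac{2\log\log g}{\log (4q)}-7,$$
and if $q$ is a square then
$$D(A)\geq \frac{4\log\log g}{\log (16q)}-7 .$$
More precisely, let $d\geq1$ be an integer, and let $\ell$ be any one of the following:
\begin{itemize}
\item $\ell=(4q)^{-d/2}$;
\item $\ell=(16q)^{-d/4}$, if $q$ is a square;
\item $\ell=\frac13q^{-1/4}$, if $d=1$.
\end{itemize}
If $\log g\geq 820\,\ell^{-1}\log q$, then the simple factors of dimension greater than $d$, counted with multiplicity, have total dimension at least $10^{-9}\ell^3g$.
\end{Theorem}

In particular, a curve whose Jacobian is $\F_q$-isogenous to a product of elliptic curves has genus less than $q^{2460\,q^{1/4}}$. The corresponding exponent in \cite{EHR} is of order $q^{1/2}$, though its constants are much smaller.

The next result shows that Theorem~\ref{main} has the right order of magnitude.

\begin{Theorem}\label{sharp}
Whenever $q^d\geq 10^{18}$, there is an admissible abelian variety $A$ over $\F_q$ with $D(A)\leq d$, whose dimension $g$ satisfies
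$$\log g\geq \frac{1}{40}\,d\,q^{d/4}\log q .$$
In particular, $D(A)\leq 4\log\log g/\log q$.
\end{Theorem}

Thus for every $q$, as $A$ ranges over admissible varieties,
$$\frac23\leq \liminf_{g\to\infty}\ \frac{D(A)\log q}{\log\log g}\leq 4,$$
and this lower limit tends to $4$ as $q\to\infty$ through squares. We do not claim that the varieties in Theorem~\ref{sharp} are isogenous to Jacobians, and we do not determine the rate for actual curves. That rate lies between $\log\log g$ and $\log g$ (see Section~\ref{angles}), and Theorem~\ref{sharp} shows that any gain in the order of the lower bound must use more about curves than (\ref{admissible}).

The closest precedent for our argument concerns modular forms. Bettin, Perret-Gentil and Radziwi{\l}{\l} \cite{BPR} obtained Hecke fields of degree $\gtrsim\log\log N$ in levels $N$ prime to a fixed $p$, improving the bound $\sqrt{\log\log N}$ of \cite{Royer} and \cite{MS}. We use their observation that a non-zero algebraic integer with bounded conjugates must have large degree if it is very small. In their setting, a small eigenvalue is supplied by effective equidistribution towards a known measure. For curves there is no single limiting measure, and the possible limiting densities can have zeros \cite{TV}. Most of our work goes into the following substitute, which holds for every curve. (Frobenius angles are defined in Section~\ref{angles}.)

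\begin{Theorem}\label{gaps}
Let $A$ be an admissible abelian variety of dimension $g\geq2$ over $\F_q$. Then every open interval $I\subset[0,\pi]$ of length
$$|I|\geq 820\,\frac{\log q}{\log g}$$
contains at least $10^{-9}|I|^3g$ of the Frobenius angles of $A$, counted with multiplicity.
\end{Theorem}

We have not tried to optimize the numerical constants.

\section{Some Facts about Frobenius Angles}\label{angles}

For the standard facts on abelian varieties used here, see \cite{Wat}. By Weil's theorem, the characteristic polynomial of Frobenius on $A$ has the form
$$\prod_{j=1}^g\left(T^2-\lambda_jT+q\right),\qquad \lambda_j=2\sqrt q\cos\theta_j,\quad \theta_j\in[0,\pi],$$
and $\prod_j(x-\lambda_j)$ has integer coefficients. The numbers $\theta_1,\ldots,\theta_g$ are the {\bf Frobenius angles} of $A$. They are isogeny invariants, and the angles of a product are those of its factors taken together. So if $\theta_j$ comes from a simple factor of dimension at most $d$, then $\lambda_j$ is an algebraic integer of degree at most $d$, all of whose conjugates lie in $[-2\sqrt q,2\sqrt q]$.

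For a $2\pi$-periodic function $f$ we write $\langle f\rangle$ for its mean value. If $f$ is an even trigonometric polynomial, we put $\hat f(m)=\langle f(\theta)\cos m\theta\rangle$, so that
$$f(\theta)=\hat f(0)+2\sum_{m\geq1}\hat f(m)\cos m\theta .$$

Suppose $A$ is admissible. Then $N_m=\sum_{r|m}rB_r\geq0$, and hence
$$2\sum_{j=1}^g\cos m\theta_j=q^{-m/2}(q^m+1-N_m)\leq 2q^{m/2}.$$
It follows that every even trigonometric polynomial $H$, with $\hat H(0)=0$ and $\hat H(m)\geq0$ for all $m$, satisfies
\begin{equation}\label{explicit}
\sum_{j=1}^gH(\theta_j)\leq 2\sum_{m\geq1}\hat H(m)\,q^{m/2}.
\end{equation}
This is the form of the explicit formula used in \cite{EHR}; the method goes back to Drinfeld and Vl\u{a}du\c{t} \cite{DV} and to Serre. Its strength is that the right side does not depend on $g$.

A useful example is the Hermitian curve $x^{Q+1}+y^{Q+1}+z^{Q+1}=0$, where $Q=q^k$ and $k\geq2$, regarded as a curve over $\F_q$. Its genus is $g=Q(Q-1)/2\geq q^{2k-2}$. It attains the Weil upper bound over $\F_{Q^2}$, so each of its Frobenius eigenvalues satisfies $\alpha^{2k}=-q^k$. The angles are therefore odd multiples of $\pi/2k$, and they leave gaps of length $\pi/k\geq\pi\log q/\log g$. Hence the range of lengths in Theorem~\ref{gaps} is optimal up to the constant. Moreover, a simple supersingular variety with eigenvalue $\alpha$ has dimension at most $[\mathbb{Q}(\alpha):\mathbb{Q}]$, so this Jacobian has $D\leq 2k\leq \log g/\log q+2$.

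\section{The Main Estimate}

To prove Theorem~\ref{gaps}, we need a function $H$ as in (\ref{explicit}) that is strictly positive outside a prescribed interval $I$ and has degree $O(1/|I|)$. We will assemble it from the following kernel.

Put $s(\theta)=2-2\cos\theta=4\sin^2(\theta/2)$. Since $|\sin mx|\leq m|\sin x|$ for integers $m\geq 1$, we have
\begin{equation}\label{cos}
0\leq 1-\cos m\theta\leq \tfrac12 m^2s(\theta).
\end{equation}

\begin{Lemma}\label{kernel}
For every integer $K\geq3$ there is an even trigonometric polynomial $U_K$, of degree at most $K-2$, such that:
\begin{itemize}
\item $0\leq U_K\leq K$ and $\langle U_K\rangle=1$.
\item $\langle sU_K\rangle\leq 14K^{-2}$ and $\langle s^2U_K\rangle\leq 520K^{-4}$.
\item $\hat U_K(m)\geq\max\{0,\,1-7m^2K^{-2}\}$ for all $m\geq1$.
\item $\hat U_K(m)\leq 1-\frac14m^2K^{-2}$ for $1\leq m\leq K$.
\end{itemize}
\end{Lemma}

{\em Proof:} Define $u\in\ell^2(\mathbb{Z})$ by $u(j)=\sin^2(\pi j/K)$ for $0\leq j\leq K$, and $u(j)=0$ otherwise. Then $\|u\|^2=3K/8$, and we set
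$$U_K(\theta)=\frac{1}{\|u\|^2}\Big|\sum_ju(j)e^{ij\theta}\Big|^2 .$$
As $u$ is supported on $\{1,\ldots,K-1\}$, the degree is at most $K-2$. The first property follows from the Cauchy--Schwarz inequality and Parseval's identity.

Since $s(\theta)=|1-e^{i\theta}|^2$, Parseval's identity also expresses $\langle sU_K\rangle$ and $\langle s^2U_K\rangle$ through the first and second differences of $u$. Write $\sigma=\sin(\pi/K)$. The first difference is
$$u(j+1)-u(j)=\sigma\sin\frac{\pi(2j+1)}{K}\qquad(0\leq j<K),$$
and is zero elsewhere, so its squared norm is $\sigma^2K/2$. The second difference is
$$u(j+1)-2u(j)+u(j-1)=2\sigma^2\cos\frac{2\pi j}{K}\qquad(0<j<K).$$
It equals $\sigma^2$ at $j=0$ and $j=K$, and is zero elsewhere, so its squared norm is $(2K-2)\sigma^4$. Therefore
$$\langle sU_K\rangle=\frac43\sigma^2\leq\frac{14}{K^2},\qquad \langle s^2U_K\rangle\leq\frac{16}{3}\sigma^4\leq\frac{520}{K^4}.$$

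Let $\tau_m$ denote translation by $m$. Then
$$\hat U_K(m)=\frac{1}{\|u\|^2}\sum_ju(j)u(j+m)=1-\frac{\|u-\tau_mu\|^2}{2\|u\|^2}.$$
The middle expression is non-negative. By (\ref{cos}), we also have
$$1-\hat U_K(m)\leq\tfrac12m^2\langle sU_K\rangle\leq 7m^2K^{-2},$$
which gives the third property.

Finally, let $1\leq m\leq K$ and $r=\lceil K/m\rceil\leq 2K/m$. The supports of $u$ and $\tau_{rm}u$ are disjoint, so
$$\sqrt2\,\|u\|=\|u-\tau_{rm}u\|\leq r\|u-\tau_mu\| .$$
Hence $1-\hat U_K(m)\geq r^{-2}\geq\frac14m^2K^{-2}$. $\Box$

\medskip

We now subtract a bump placed at $\pm\theta_0$ from a narrower bump of the same mass placed at $0$. The narrower bump has the larger Fourier coefficients, so the difference has non-negative coefficients wherever $\theta_0$ lies. To control the tails, we multiply the wider bump by a factor that changes sign at the edge of the interval, a device familiar from work of Yudin \cite{Yudin}.

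\begin{Lemma}\label{test}
Let $K\geq 50$ be an integer and let $\theta_0\in[0,\pi]$. There is an even trigonometric polynomial $H$, of degree less than $8K$, such that:
\begin{itemize}
\item $\hat H(0)=0$, and $0\leq\hat H(m)\leq4$ for all $m\geq 1$.
\item $H(\theta)\geq\frac1{15}K^{-2}$ for all $\theta\in[0,\pi]$ with $|\theta-\theta_0|\geq 80/K$.
\item $H(\theta)\geq\frac1{15}K^{-2}-3K$ for all $\theta$.
\end{itemize}
\end{Lemma}

{\em Proof:} The wider bump is
$$V(\theta)=\Big(1-\frac{K^2s(\theta)}{2500}\Big)U_K(\theta).$$
It has degree less than $K$, and $V\leq U_K\leq K$. For $|\theta|\leq\pi$ we have $s(\theta)\geq4\theta^2/\pi^2$. Since $25\pi<80$, this gives
\begin{equation}\label{sign}
V(\theta)\leq0\qquad\text{for } 80/K\leq|\theta|\leq\pi .
\end{equation}
Put $v=\hat V(0)$. By Lemma~\ref{kernel}, we have $0.99\leq v\leq1$.

Let $1\leq m\leq K$. Using Lemma~\ref{kernel} and (\ref{cos}),
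\begin{eqnarray*}
v-\hat V(m)&=&1-\hat U_K(m)-\frac{K^2}{2500}\big\langle sU_K\cdot(1-\cos m\theta)\big\rangle\\
&\geq&\frac{m^2}{4K^2}-\frac{K^2}{2500}\cdot\frac{m^2}{2}\cdot\frac{520}{K^4}\\
&=&0.146\,\frac{m^2}{K^2}.
\end{eqnarray*}
In the other direction, $\hat U_K(m)\geq0$ gives
$$\hat V(m)\geq-\frac{K^2}{2500}\langle sU_K\rangle\geq-0.01 .$$
As $0.99\leq v\leq1$, these two bounds imply
\begin{equation}\label{Vhat}
\frac{|\hat V(m)|}{v}\leq1-0.146\,\frac{m^2}{K^2}\qquad(1\leq m\leq K).
\end{equation}

The narrower bump is
$$W=(1-\eta)U_{8K}+\eta,\qquad \eta=\frac1{30K^2}.$$
It satisfies $W\geq\eta$ and $\hat W(0)=1$, and $0\leq\hat W(m)\leq1$ for all $m$. For $1\leq m\leq K$, Lemma~\ref{kernel} gives
$$\hat W(m)\geq1-\eta-\frac{7m^2}{64K^2}\geq1-\Big(\frac1{30}+\frac7{64}\Big)\frac{m^2}{K^2}\geq1-0.146\,\frac{m^2}{K^2}.$$
Comparing with (\ref{Vhat}), and recalling that $\hat V(m)=0$ for $m>K$, we find that $\hat W(m)\geq|\hat V(m)|/v$ for every $m\geq1$.

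Now set
$$H(\theta)=2W(\theta)-\frac{V(\theta-\theta_0)+V(\theta+\theta_0)}{v}.$$
This is even, of degree less than $8K$, and
$$\hat H(m)=2\hat W(m)-\frac{2\hat V(m)}{v}\cos m\theta_0 .$$
The first property follows.

For $\theta\in[0,\pi]$, the distance from $\theta+\theta_0$ to $2\pi\mathbb{Z}$ is at least $|\theta-\theta_0|$. So if $|\theta-\theta_0|\geq80/K$, then both values of $V$ are non-positive by (\ref{sign}), and $H(\theta)\geq2\eta$. This is the second property. The third holds because $H\geq2\eta-2K/v\geq 2\eta-3K$. $\Box$

\medskip

{\em Proof of Theorem~\ref{gaps}:} Let $\theta_0$ be the midpoint of $I$, and take $K=\lceil160/|I|\rceil$. Since $|I|\leq\pi$, we have
$$51\leq K\leq 164/|I| .$$
Let $H$ be as in Lemma~\ref{test}, and let $n$ be the number of angles in $I$. Every angle outside $I$ is at distance at least $80/K$ from $\theta_0$, so (\ref{explicit}) yields
\begin{equation}\label{count}
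\frac{g}{15K^2}-3Kn\leq\sum_{j=1}^gH(\theta_j)\leq8\sum_{m=1}^{8K-1}q^{m/2}\leq\frac{8q^{4K}}{\sqrt q-1}\leq20\,q^{4K}.
\end{equation}
The hypothesis on $|I|$ gives $g\geq q^{820/|I|}\geq q^{5K}$. Also $q^K\geq2^K\geq600K^2$, because $K\geq51$. The right side of (\ref{count}) is therefore at most $g/(30K^2)$, and we conclude that
$$n\geq\frac{g}{90K^3}\geq\frac{|I|^3g}{90\cdot164^3}\geq10^{-9}|I|^3g .\qquad\Box$$

\section{Estimating the Dimensions of Simple Factors}

It remains to find an interval that the factors of small dimension cannot reach. Counting their angles and applying the pigeonhole principle only produces a gap of length $q^{-O(d^2)}$, and this count is the source of the square root in \cite{EHR}. Next to an integer value of $\lambda$ the gap is much longer, as in \cite{BPR}.

\begin{Lemma}\label{norm}
Let $d$ and $\ell$ be as in Theorem~\ref{main}. There is an open interval $I\subset[0,\pi]$ of length $\ell$ that contains no Frobenius angle of any abelian variety over $\F_q$ of dimension at most $d$.
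\end{Lemma}

{\em Proof:} Let $\beta\neq0$ be an algebraic integer of degree at most $d$, whose conjugates have absolute value at most $R$, where $R\geq1$. The norm of $\beta$ is a non-zero integer, so
\begin{equation}\label{liouville}
|\beta|\geq R^{1-d}.
\end{equation}
Let $\theta$ be an angle of a variety of dimension at most $d$, and put $\lambda=2\sqrt q\cos\theta$.

For $\ell=(4q)^{-d/2}$, take $I=(\pi/2-\ell,\pi/2)$. If $\theta\in I$, then
$$0<\lambda<2\sqrt q\,\ell=(2\sqrt q)^{1-d}.$$
This contradicts (\ref{liouville}) with $\beta=\lambda$ and $R=2\sqrt q$.

For $q$ a square and $\ell=(16q)^{-d/4}$, take $I=(0,\ell)$. Now $2\sqrt q$ is an integer, so $\beta=2\sqrt q-\lambda$ is an algebraic integer of degree at most $d$, with conjugates in $[0,4\sqrt q]$. If $\theta\in I$, then
$$0<\beta=4\sqrt q\sin^2(\theta/2)<\sqrt q\,\ell^2<(4\sqrt q)^{1-d}.$$
This contradicts (\ref{liouville}) with $R=4\sqrt q$.

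For $d=1$, the number $\lambda$ is an integer, so it avoids $(a-1,a)$, where $a=\lfloor2\sqrt q\rfloor$. For $x$ in this interval we have $4q-x^2\leq8\sqrt q$, and so
$$\left|\frac{d}{dx}\arccos\frac{x}{2\sqrt q}\right|=\frac{1}{\sqrt{4q-x^2}}\geq\frac13q^{-1/4}.$$
The corresponding interval of angles thus has length at least $\frac13q^{-1/4}$, and we take $I$ inside it. $\Box$

\medskip

{\em Proof of Theorem~\ref{main}:} Suppose that $\log g\geq820\,\ell^{-1}\log q$. By Theorem~\ref{gaps}, the interval $I$ of Lemma~\ref{norm} contains at least $10^{-9}\ell^3g$ angles of $A$. All of these come from simple factors of dimension greater than $d$. A factor has as many angles as its dimension, so the last assertion of the theorem follows.

Now take $d=D(A)$. There are no simple factors of larger dimension, so we must have
$$\log g<820\,\ell^{-1}\log q .$$
For every $q\geq2$ we have $820\log q\leq(4q)^{7/2}$, so the first choice of $\ell$ gives $\log g<(4q)^{(d+7)/2}$. For $q\geq4$ we have $820\log q\leq(16q)^{7/4}$, so when $q$ is a square the second choice gives $\log g<(16q)^{(d+7)/4}$. Taking logarithms gives the two lower bounds for $D(A)$. $\Box$

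\section{Admissible Varieties with Small Factors}

The examples for Theorem~\ref{sharp} are products of Weil restrictions of elliptic curves, with multiplicities chosen so that the first traces of Frobenius nearly cancel. The multiplicities come from a standard positive quadrature lemma (compare \cite{MNW}), whose short proof we include.

\begin{Lemma}\label{quadrature}
Let $S\subset[0,\pi]$ be a finite set such that every point of $[0,\pi]$ is within distance $h$ of $S$. Let $k\geq1$ be an integer with $4hk<1$. Then there are weights $w_\phi\geq0$, with sum $1$, such that
$$\sum_{\phi\in S}w_\phi\cos j\phi=0\qquad(1\leq j\leq k).$$
\end{Lemma}

{\em Proof:} Otherwise the origin lies outside the convex hull of the vectors $(\cos\phi,\ldots,\cos k\phi)$, $\phi\in S$. A separating hyperplane then gives a function $f(\theta)=\sum_{j=1}^ka_j\cos j\theta$ that is strictly positive on $S$. Since $f$ is even and periodic, every real $\theta$ is within distance $h$ of a point where $f$ is positive. The negative part $f^-=\max\{-f,0\}$ therefore satisfies
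$$f^-(\theta)\leq\int_{\theta-h}^{\theta+h}|f'(t)|\,dt .$$
We average over $\theta$ and apply Bernstein's inequality in $L^1$, which states that $\langle|f'|\rangle\leq k\langle|f|\rangle$ for trigonometric polynomials of degree at most $k$ \cite[Chapter X]{Zyg}. Since $\langle f\rangle=0$, we obtain
$$\langle f^-\rangle\leq2hk\langle|f|\rangle=4hk\langle f^-\rangle .$$
Hence $f^-=0$, and so $f=0$, which is a contradiction. $\Box$

\medskip

{\em Proof of Theorem~\ref{sharp}:} Put $Q=q^d$. Let $\mathcal C$ be the set of integers $c$ prime to $q$ with $|c|<2\sqrt Q$, so that $|\mathcal C|\leq4\sqrt Q$. Write $c=2\sqrt Q\cos\phi_c$, with $\phi_c\in[0,\pi]$.

For each $c\in\mathcal C$ there is an elliptic curve over $\F_Q$ with trace of Frobenius $c$ \cite[Theorem 4.1]{Wat}. Its Weil restriction $R_c$ to $\F_q$ is an abelian variety of dimension $d$, with characteristic polynomial $T^{2d}-cT^d+Q$ (see \cite{Milne}). The trace of the $m$-th power of Frobenius on $R_c$ is therefore zero unless $d|m$, and equals $2dQ^{j/2}\cos j\phi_c$ when $m=dj$.

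Of any two consecutive integers, at least one is prime to $q$. So every point of $[-2\sqrt Q,2\sqrt Q]$ is within distance $2$ of $\mathcal C$. For $\theta,\phi\in[0,\pi]$ we have
$$|\cos\theta-\cos\phi|\geq2\sin^2\frac{\theta-\phi}{2}\geq\frac{2(\theta-\phi)^2}{\pi^2}.$$
It follows that every point of $[0,\pi]$ is within distance $h=\frac{\pi}{\sqrt2}Q^{-1/4}$ of some $\phi_c$. Lemma~\ref{quadrature} thus applies with $k=\lfloor Q^{1/4}/9\rfloor$, and gives weights $w_c$. Since $\phi_{-c}=\pi-\phi_c$, we may replace $w_c$ by $(w_c+w_{-c})/2$, and so assume that $w_c=w_{-c}$.

Set $G=Q^{k/4}$ and $n_c=\lfloor Gw_c\rfloor$, and define
$$A=\prod_{c\in\mathcal C}R_c^{\,n_c}.$$
Clearly $D(A)\leq d$. The dimension of $A$ satisfies $g\geq G-4\sqrt Q\geq G/2$. As $Q\geq10^{18}$, this gives
$$\log g\geq\Big(\frac{Q^{1/4}}{36}-\frac14\Big)\log Q-\log2\geq\frac1{40}Q^{1/4}\log Q\geq Q^{1/4},$$
which proves both of the stated inequalities.

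It remains to check that $A$ is admissible. Its traces $t_m$ vanish unless $m=dj$, in which case
$$t_m=2dQ^{j/2}\sum_{c\in\mathcal C}n_c\cos j\phi_c .$$
We bound the sum over $\mathcal C$ in three cases:
\begin{itemize}
\item If $j$ is odd, it is zero, since $n_c=n_{-c}$.
\item If $j$ is even and $j\leq k$, only the rounding errors $n_c-Gw_c$ contribute. Its absolute value is then at most $4\sqrt Q\leq4Q^{j/4}$.
\item If $j>k$, its absolute value is at most $G\leq Q^{j/4}$.
\end{itemize}
Hence $t_m=0$ for $m<2d$, and $|t_m|\leq8d\,q^{3m/4}$ for all $m$.

For $m<2d$, the number $B_m$ is therefore the number of places of degree $m$ on the projective line, which is non-negative. For $m\geq2d$ we have $\sum_{r|m}\mu(m/r)=0$, and so
\begin{eqnarray*}
mB_m&\geq&q^m-\sum_{1\leq r\leq m/2}q^r-\sum_{r|m}|t_r|\\
&\geq&q^m-2q^{m/2}-8dm\,q^{3m/4}\\
&\geq&q^{3m/4}\left(q^{m/4}-2-4m^2\right).
\end{eqnarray*}
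If $m\geq56$, the last factor is positive because $2^{m/4}>4m^2+2$. If $2d\leq m<56$, it is positive because $q^{m/4}\geq Q^{1/2}\geq10^9$. Thus $A$ satisfies (\ref{admissible}). $\Box$

\end{document}
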